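# Determining the spin of Higgs portal dark matter at a 100 TeV $pp$ collider with unknown masses, couplings and parton distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $t\bar t$ production with Higgs portal dark matter (DM) in the dileptonic channel. Existing spin analyses of this process compare benchmark points with given masses, widths and parton distributions. We prove, at leading order and parton level, that the distribution of the two leptons and two $b$ quarks determines the invariant mass spectrum of the DM pair. Neither the parton distributions nor the rate of the irreducible $t\bar tZ$ background need be known. With standard cuts at 100 TeV, the spectrum is fixed up to 14 TeV. The spin and mass of a single DM species are therefore determined for all masses between $m_h/2$ and 7 TeV, provided that the two mediator resonances do not strongly overlap. On compact parameter ranges, finitely many bins and a finite luminosity suffice. For known parton distributions and a mediator of small width $\Gamma$, the luminosity that separates fermion from vector DM scales as $\Gamma^{-2}$, even with all DM parameters free, and this exponent is optimal. We do not evaluate the luminosities numerically.

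## I. Introduction

The evidence for dark matter (DM) is gravitational and says little about its spin. A collider could supply this information. In Higgs portal models, however, the DM pair comes from a scalar mediator. The visible particles then depend on the DM spin only through the distribution of $t\equiv m_{DD}^2$, the squared mass of the pair.

At a lepton collider $t$ is measured from the recoil. Ko and Yokoya [1] showed that its distribution distinguishes scalar, fermion and vector DM. Further studies treated $e^+e^-$ colliders [2–4] and, most recently, a muon collider with the DM mass assumed known [5]. Reference [1] also argued that the method does not carry over to hadron colliders, where the partonic energy varies and the production factor cannot be divided out unambiguously.

Hadron collider studies have accordingly relied on templates. Belyaev et al. [6] related the shape of the missing transverse energy $E_T^{\rm miss}$ to the $t$ distribution. Bae, Jung and Park [7] proposed to recover this distribution by fitting mono-jet data with templates of fixed invisible mass. They argued for uniqueness qualitatively and checked it numerically for seven templates, with given parton distribution functions (PDFs).

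The closest work is that of Dutta, Kamon, Ko and Li [8], on dileptonic $t\bar t+$DM production at 100 TeV. For 80 GeV DM and four mediator masses, they found that several pairs of spin hypotheses can be separated with a few tens of ab$^{-1}$. Both hypotheses in each pair were fully specified. This leaves open whether another spin, with other masses, couplings or PDFs, could reproduce the same data.

In this paper we show that, at leading order, it cannot. The top propagator next to the mediator vertex depends both on the hidden parton momenta and on the top direction. The angular distribution of the tops therefore carries enough information to separate the $t$ spectrum from the PDFs. Our proof adapts three known ideas: reconstruction at a kinematic endpoint [9], extrapolation to a propagator pole [10], and the moment proof of the support theorem for the Radon transform [11]. To our knowledge the resulting uniqueness theorem is new.

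Section II introduces the models and the kinematics. Section III proves the uniqueness of the spectrum and applies it to spin discrimination. Section IV shows that the restrictions on the models cannot be dropped, and Sec. V gives a summary. The matrix elements are derived in the Appendix.

## II. Models and signals

The mediators are the Higgs boson and a second scalar $H_2$, of mass $M$ and width $\Gamma$. The signal factorizes into the production of a scalar $h^*$ of squared mass $t$ and a spectrum $\rho$ [1, 7, 8]:

$$
d\sigma=\int dt\,\rho(t)\,d\sigma_{t\bar t h^*}(t). \tag{2.1}
$$

Neglecting the Higgs width, one has for $t>4m_D^2$

$$
\rho(t)=N\beta_D\,f(t)\left|\frac{c_1}{t-m_h^2}+\frac{c_2}{t-z}\right|^2,\qquad z=M^2-iM\Gamma, \tag{2.2}
$$

where $N>0$ and $\beta_D=\sqrt{1-4m_D^2/t}$. The remaining factors are:

| Model | $f(t)$ | $(c_1,c_2)$ |
|---|---|---|
| Scalar (SDM) | $1$ | real, not both zero |
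| Fermion (FDM) | $t-4m_D^2\cos^2\xi$ | $(1,-1)$ |
| Vector (VDM) | $(t-2m_D^2)^2+8m_D^4$ | $(1,-1)$ |

The fermion couples through $\bar\chi(\cos\xi+i\gamma_5\sin\xi)\chi$. Reference [8] considered $\xi=0,\pi/2$ and the minimal scalar model $c_2=0$. We allow any $\xi$, and we allow scalar DM to use both mediators. We assume

$$
m_D>m_h/2,\qquad 0<M\Gamma\le\sqrt2\,|M^2-m_h^2|. \tag{2.3}
$$

The benchmarks of Ref. [8] have $M\Gamma/(M^2-m_h^2)\le0.31$.

We work at order $\alpha_s^2$, with narrow top quarks, $W$ and $Z$ bosons, massless $b$ quarks and leptons, and exactly measured momenta. Top spin correlations are kept. The channels, labelled $c$, are $gg,q\bar q\to t\bar tX$, with $X=h^*$ or $X=Z\to\nu\bar\nu$. For the latter, $\rho_Z\propto\delta(t-m_Z^2)$.

Each channel has a *flux* $F_c(x_1,x_2)$, normally the product of two PDFs divided by $x_1x_2$. We let it be any $C^1$ function on $(0,\infty)^2$ that is nonnegative and vanishes when either $x_i\ge1$. The two gluon fluxes, denoted $F_h$ and $F_Z$, must be positive on $(0,1)^2$. Fluxes need not factorize, so they also absorb any scale choice or $K$ factor that depends only on $x_1$ and $x_2$. A *hypothesis* is a spectrum together with a set of fluxes.

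Let $P_{1,2}$ be the proton momenta, $S=2P_1\cdot P_2$ and $p_i=x_iP_i$. For top and antitop momenta $k_1$ and $k_2$, define

$$
k_1+k_2=aP_1+bP_2+Q_\perp,\quad \tau=|\vec Q_\perp|^2,\quad v=\frac{2k_1\cdot P_2}{S},\quad w=\frac{2k_2\cdot P_1}{S}. \tag{2.4}
$$

The variables $(a,b,\tau)$ describe the momentum of the pair. In its rest frame, $v$ and $w$ measure the components of the top direction along the two beams. The beams are not collinear in this frame when $\tau>0$, so $(v,w)$ fills an ellipse.

Momentum conservation gives $t=S(x_1-a)(x_2-b)-\tau$. Up to a constant, the spin-summed density of the tops is therefore

$$
W=\sum_c\int_0^{1-a}\frac{du}{u}\int dt\,\rho_c(t)\,F_c(x_1,x_2)\sum|\mathcal M_c|^2,\qquad
x_1=a+u,\quad x_2=b+\frac{t+\tau}{Su}. \tag{2.5}
$$

## III. Collider analysis

### A. Event selection

We take $\sqrt S=100$ TeV and the selection of Ref. [8]:

- two isolated opposite-sign leptons with $p_T>20$ GeV and $|\eta|<2.5$;
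- $b$ jets with $p_T>25$ GeV and $|\eta|<2.5$;
- $m_{\ell\ell}\notin[85,95]$ GeV, $E_T^{\rm miss}>150$ GeV and $m_{T2}(\ell,\ell)>150$ GeV.

We use the events in which both $b$ jets are reconstructed. Their charges need not be known. In our approximation the $t\bar t$ and $tW$ backgrounds have $m_{T2}\le m_W$ and drop out. Other backgrounds apart from $t\bar tZ$, such as $t\bar tW$ with a lost lepton, are assumed known.

At the endpoint $m_{b\ell}^2=m_t^2-m_W^2$, the neutrino is parallel to the $b$ quark, and the top momentum is

$$
k=p_\ell+\frac{p_b}{1-r_W},\qquad r_W=m_W^2/m_t^2. \tag{3.1}
$$

Appendix A.3 shows that the visible distribution near a configuration with both decays at the endpoint determines $W$ near the corresponding $(k_1,k_2)$. This requires that the other $b\ell$ pairing be kinematically forbidden.

We now exhibit such configurations inside the cuts. Give both tops transverse momentum $(m_t,0)$, and rapidities defined by

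$$
e^{-y_1}=\theta,\qquad e^{-y_2}=2-\theta,\qquad \tfrac1{11}\le\theta\le\tfrac12 .
$$

Let each top decay into particles of its own rapidity, with

$$
\vec p_{T\ell}=\tfrac{m_t}{2}(1,1),\qquad \vec p_{Tb}=(1-r_W)\tfrac{m_t}{2}(1,-1).
$$

For $m_t=173$ GeV and $m_W=80.4$ GeV, this gives $p_{T\ell}=122$ GeV, $p_{Tb}=96$ GeV and $|\eta|<2.4$. Since $\Delta y\ge\ln3$, all separations $\Delta R$ exceed 1 and $m_{\ell\ell}>141$ GeV.

The missing momentum is $-m_t(2-r_W,r_W)$, of magnitude 311 GeV. Averaging the two squared transverse masses and using the triangle inequality gives

$$
m_{T2}^2\ge p_{T\ell}E_T^{\rm miss}-\vec p_{T\ell}\cdot\vec p_T^{\,\rm miss}>(260\ {\rm GeV})^2 .
$$

The wrong pairing has $m_{b\ell}^2=(m_t^2-m_W^2)\cosh\Delta y$, which lies beyond the endpoint.

Along this family $b=b_0\equiv2\sqrt2\,m_t/\sqrt S$ and $\tau=\tau_0\equiv4m_t^2$ are constant. The variable $a$ covers an interval $[a_-,a_+]$ of length $\frac{62}{7}\sqrt2\,m_t/\sqrt S$. Hence

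$$
S(a_+-a_-)(1-b_0)-\tau_0\simeq215\ {\rm TeV}^2>t_*\equiv(14\ {\rm TeV})^2. \tag{3.2}
$$

The family is compact and passes every cut strictly. The selected events thus determine $W$ on an open set of $(v,w)$ for every $(a,b,\tau)$ in a box

$$
\mathcal B=(a_-,a_+)\times I_b\times I_\tau ,
$$

where $I_b\ni b_0$ and $I_\tau\ni\tau_0$ are small open intervals.

### B. Determination of the invisible mass spectrum

The following result does not use the particular form (2.2).

**Theorem 1.** *Let two hypotheses have continuous spectra $\rho$ and $\rho'$ that vanish for $t\le m_h^2$, and arbitrary fluxes. If they give the same differential cross section for the selected events, then*

$$
\rho'(t)=C\rho(t)\qquad\text{for all }t\le t_*,
$$

*with a constant $C>0$. If $F_h=F_Z$ in each hypothesis, then $C=1$.*

*Proof.* Write $\Delta W=W-W'$. By Sec. III A, for each $(a,b,\tau)\in\mathcal B$ it vanishes on an open set of $(v,w)$.

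*Step 1: continuation to a pole.* The propagator denominators that depend on $(v,w)$ are, up to sign,

$$
Sx_1w,\qquad Sx_1(b-w),\qquad Sx_2v,\qquad Sx_2(a-v),
$$

$$
D_1=S[x_1x_2-x_1w-x_2(a-v)],\qquad D_2=S[x_1x_2-x_1(b-w)-x_2v]. \tag{3.3}
$$

Here $D_i=(k_i+q)^2-m_t^2$, and $q$ is the invisible momentum. The numerators are polynomials in $v$ and $w$ (Appendix A.1).

The integration in (2.5) lies in the set

$$
a<x_1\le1,\qquad b<x_2\le1,\qquad S(x_1-a)(x_2-b)\ge\tau ,
$$

which is compact because $\tau>0$. Let $\Omega$ consist of the real $(v,w)$ for which $D_1$ and $D_2$ are positive throughout this set. It is open by compactness, and convex because the $D_i$ are affine in $(v,w)$.

The set $\Omega$ contains the physical ellipse, where $D_i=t+2k_i\cdot q>0$. It also contains the origin, where $D_1=Sx_2(x_1-a)$ and $D_2=Sx_1(x_2-b)$.

The function $[vw(a-v)(b-w)]^2\Delta W$ is real analytic on $\Omega$ and vanishes on an open subset. It therefore vanishes on all of $\Omega$, and for $v$ near zero

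$$
\lim_{w\to0}v^2w^2\,\Delta W=0. \tag{3.4}
$$

*Step 2: resolving $x_1$.* The $q\bar q$ channels have no pole at $w=0$ and drop out of (3.4). For the gluon channels, Appendix A.2 gives

$$
\lim_{w\to0}v^2w^2\sum|\mathcal M_X|^2=\frac1{x_1^2}\left[\Pi_X(v)+\frac{\omega_X}{v+u}+\frac{u^2V_X(t)}{x_2^2\,(v+u)^2}\right]. \tag{3.5}
$$

Here $\Pi_X$ is a polynomial. Its coefficients and $\omega_X$ are smooth functions of $(u,x_2,t)$ alone. The coefficient $V_h$ is a nonzero multiple of $t-4m_t^2$, and $V_Z(m_Z^2)\ne0$.

Define

$$
G(x_1,x_2,t)=\frac1{x_2^2}\sum_{X=h,Z}V_X(t)\left[F_X(x_1,x_2)\rho_X(t)-F'_X(x_1,x_2)\rho'_X(t)\right].
$$

Equation (3.4) becomes

$$
\text{polynomial}(v)+\int du\left[\frac{A}{v+u}+\frac{B}{(v+u)^2}\right]=0, \tag{3.6}
$$

where

$$
B(x_1,u,\hat b)=\frac{u}{x_1^2}\int dt\;G\!\left(x_1,\hat b+\frac{t}{Su},t\right),\qquad \hat b=b+\frac{\tau}{Su}. \tag{3.7}
$$

The function $A$ is the corresponding integral of $\omega_X$. We need only that it too depends on $(x_1,u,\hat b)$ alone.

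At fixed $(a,b,\tau)$, both $A$ and $B$ are $C^1$ in $u$ and have compact support in $(0,1)$, because the fluxes vanish for $x_i\ge1$. Integration by parts turns the integral in (3.6) into

$$
\int du\,\frac{A+dB/du}{v+u}.
$$

The identity (3.6) now extends to all complex $v$ outside a cut on the negative axis. Its discontinuity across the cut gives $A+dB/du=0$, that is,

$$
A+\partial_{x_1}B+\partial_uB-\frac{\tau}{Su^2}\,\partial_{\hat b}B=0. \tag{3.8}
$$

*Step 3: isolating $B$.* Since $\mathcal B$ is open, we can vary $\tau$ and compensate with $b$, keeping $(x_1,u,\hat b)$ fixed. Only the explicit $\tau$ in (3.8) changes. Hence

$$
\partial_{\hat b}B=0\qquad\text{for all }(a,b,\tau)\in\mathcal B\text{ and }u>0. \tag{3.9}
$$

*Step 4: resolving $t$.* By (3.2) we can choose $x\in(a_-,a_+)$ and $x_*<1$ such that

$$
S(x-a_-)(x_*-b_0)>t_*+\tau_0. \tag{3.10}
$$

Fix $x_1=x$ and $\tau=\tau_0$, and put $\lambda=1/(Su)$. As $a$ runs from $a_-$ to $x$, the variable $\lambda$ covers $(\lambda_0,\infty)$, with $\lambda_0=1/[S(x-a_-)]$. For these $\lambda$ and for $b\in I_b$, define

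$$
J_j(\lambda,b)=\int\frac{dt}{(t+\tau_0)^j}\;G\big(x,\,b+\lambda(t+\tau_0),\,t\big),\qquad j=0,1,2,\dots
$$

Equation (3.9) states that $\partial_bJ_0=0$. Differentiation under the integral gives

$$
\partial_\lambda J_{j+1}=\partial_bJ_j .
$$

Moreover, every $J_j$ vanishes for $\lambda\ge1/\tau_0$, where $x_2>1$. By induction, $J_j=0$ for all $j\ge1$.

The integrands have compact support in $t$, on which polynomials in $1/(t+\tau_0)$ are dense among continuous functions. Therefore, as a measure in $t$,

$$
G\big(x,\,b_0+\lambda(t+\tau_0),\,t\big)=0\qquad\text{for every }\lambda>\lambda_0. \tag{3.11}
$$

The $Z$ term and the signal term have disjoint supports, so they vanish separately.

Given $m_Z^2\le t\le t_*$, choose $\lambda=(x_*-b_0)/(t+\tau_0)$, which exceeds $\lambda_0$ by (3.10). The signal term then gives

$$
F_h(x,x_*)\,\rho(t)=F_h'(x,x_*)\,\rho'(t).
$$

At $t=4m_t^2$, where $V_h$ vanishes, this follows by continuity. The two flux factors are positive and independent of $t$, which proves the first claim. The $Z$ term gives $F_Z(x,x_*)=F_Z'(x,x_*)$, which proves the second. ∎

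**Remark.** Suppose the two hypotheses have the same $C^\infty$ fluxes. The proof then applies when $T=\rho-\rho'$ is any distribution supported in $t>m_h^2$. Indeed, $T$ is only ever paired with smooth functions of compact support, and the polynomials in Step 4 also approximate derivatives of every order. Equation (3.11) with $\lambda=(x_*-b_0)/(t_*+\tau_0)$ gives $T=0$ for $t<t_*$, except possibly at $t=4m_t^2$.

### C. Spin discrimination

**Theorem 2.** *Let two models of the form (2.2) satisfy (2.3), and let at least one have $m_D<7$ TeV. Suppose that, for some choice of fluxes in each, they give the same selected distribution. Then they have the same DM spin and mass. For FDM and VDM they also have the same $M$ and $\Gamma$, and for FDM the same $\cos^2\xi$.*

*Proof.* By Theorem 1 the spectra are proportional below $t_*$, so their thresholds $4m_D^2$ agree. Above threshold, $Q=(t-m_h^2)^2\rho/\beta_D$ is the rational function

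$$
Q(t)=Nf(t)\,\frac{\big|(c_1+c_2)(t-m_h^2)-c_1(z-m_h^2)\big|^2}{(t-z)(t-\bar z)} . \tag{3.12}
$$

The squared modulus is read as a polynomial in real $t$ and then continued. The two functions $Q$ are proportional on an interval, and hence everywhere.

At infinity, $Q\sim t^{-1}$ for FDM, while $Q\sim t^0$ or $t^{-2}$ for the bosons. This identifies the fermion.

To separate the bosons, consider the double cone

$$
\mathcal C=\{t:\ |{\rm Im}\,t|\le\sqrt2\,|{\rm Re}\,t-m_h^2|\}.
$$

It contains $z$ and $\bar z$ by (2.3). For SDM, the only possible zeros of $Q$ are

$$
t_0=m_h^2+\frac{c_1}{c_1+c_2}(z-m_h^2) \tag{3.13}
$$

and $\bar t_0$, which also lie in $\mathcal C$. For VDM the zeros are $2m_D^2(1\pm i\sqrt2)$. They lie outside $\mathcal C$, since $m_h^2<4m_D^2$ implies $|2m_D^2-m_h^2|<2m_D^2$. In particular they cannot cancel against the poles. This separates the vector from the scalar.

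For FDM and VDM, the poles of $Q$ give $M$ and $\Gamma$. For FDM, its real zero gives $\cos^2\xi$. ∎

Theorem 2 concerns exact distributions, but it implies a test with finitely many events. Call a family of hypotheses *compact* if two conditions hold. Its parameters fill a compact subset of the region (2.3) with $m_D<7$ TeV, and its fluxes fill a set that is compact under locally uniform convergence. A continuous PDF parametrization with closed, bounded parameter ranges is an example.

**Corollary.** *For two compact families with different spins, there are a finite binning and a number $\delta>0$ such that any two hypotheses, one from each family, differ by at least $\delta$ in the cross section of some bin. At integrated luminosity $L$, the spin can be identified with error probability at most*

$$
\frac{16\,\sigma_{\rm tot}}{L\,\delta^2}, \tag{3.14}
$$

*where $\sigma_{\rm tot}$ is the selected cross section. This holds even if every predicted bin has a systematic error of up to $\delta/4$.*

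*Proof.* By Theorem 2, each pair of hypotheses differs in the cross section of some box of visible phase space. This cross section is continuous in the parameters and fluxes, so the same box separates all nearby pairs. By compactness, finitely many boxes separate all pairs. Refine them into disjoint bins. The largest bin difference is continuous and positive on the set of pairs, so it has a minimum $\delta>0$.

Given counts $n_i$, choose the family closest to $(n_i/L)$ in the maximum norm. The choice is correct whenever all statistical fluctuations of $n_i/L$ are below $\delta/4$. Chebyshev's inequality, summed over the Poisson bins, gives (3.14). ∎

### D. Varying the couplings

Reference [8] found FDM and VDM harder to separate when the fermion coupling $g_\chi$ is lowered from 3 to 1. We now derive the law governing the narrow-width limit, with fixed $C^\infty$ fluxes.

For $M>2m_D$, both spectra can be written as

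$$
\rho(t)=\frac{\mu\gamma}{\pi}\,\frac{\varphi(t)}{(t-M^2)^2+\gamma^2},\qquad \gamma=M\Gamma, \tag{3.15}
$$

where $\varphi\propto\beta_Df/(t-m_h^2)^2$ is normalized by $\varphi(M^2)=1$. For each spin, let $(m_D,M,\mu,\xi)$ range over a compact set on which

$$
m_h<2m_D<M<14\ {\rm TeV},\qquad M\neq2m_t,\qquad\mu>0 .
$$

Let $0<\gamma\le\gamma_0$, with $\gamma_0$ compatible with (2.3). The widths may now be arbitrarily small, so the Corollary does not apply.

**Theorem 3.** *There are a finite binning and a constant $\kappa>0$ such that every FDM point and every VDM point, the latter denoted by primes, satisfy*

$$
\max_i|\sigma_i-\sigma_i'|\ge\kappa\,(\gamma+\gamma'). \tag{3.16}
$$

*A luminosity $O(\Gamma^{-2})$, with $\Gamma$ the true width, thus identifies the spin at any fixed confidence level. Conversely, for any fixed binning with background in every bin, a luminosity $o(\Gamma^{-2})$ does not suffice, even if all parameters are known.*

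*Proof.* The signal in bin $i$ is $\int dt\,K_i\rho$. By (2.5) and its spin-resolved version, $K_i(t)$ is smooth and vanishes for $t>S$. With $\psi=K_i\varphi$, extended by zero below threshold, we have exactly

$$
\int dt\,K_i\rho=\mu K_i(M^2)+\frac{\mu\gamma}{\pi}\int_0^\infty ds\,\frac{\psi(M^2+s)+\psi(M^2-s)-2\psi(M^2)}{s^2+\gamma^2}. \tag{3.17}
$$

In fixed units, the numerator is bounded by a constant times $\min(s^2,1)$, uniformly in the parameters.

Enumerate the boxes with rational corners in the selected region. Suppose (3.16) fails for every finite binning. Then for each $n$ there is a pair of points whose cross sections differ by less than $(\gamma+\gamma')/n$ in each of the first $n$ boxes. Pass to a subsequence along which all parameters converge.

The two limiting spectra give the same distribution, so by the Remark they agree below $t_*$, away from $4m_t^2$. They cannot both have positive width, by Theorem 2. Nor can a continuous spectrum equal $\mu\,\delta(t-M^2)$. Hence both widths tend to zero, and the limiting values of $M$ and $\mu$ agree. In other words,

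$$
\epsilon\equiv\gamma+\gamma'+|\mu-\mu'|+|M^2-M'^2|\to0 .
$$

Along a further subsequence,

$$
(\gamma,\ \gamma',\ \mu-\mu',\ M^2-M'^2)/\epsilon\to(g,g',d_0,d_1),\qquad g+g'+|d_0|+|d_1|=1 .
$$

Divide the difference of the two expressions (3.17) by $\epsilon$ and use dominated convergence. We find that the distribution

$$
T=d_0\,\delta(t-M^2)-\mu d_1\,\partial_t\delta(t-M^2)+\frac\mu\pi\,{\rm f.p.}\,\frac{g\varphi_{\rm FDM}-g'\varphi_{\rm VDM}}{(t-M^2)^2}
$$

gives zero cross section in every box. Here f.p. is the Hadamard finite part, defined by the integral in (3.17) at $\gamma=0$.

By the Remark, $T$ vanishes below $t_*$, away from $4m_t^2$. Away from $M^2$ this gives $g\varphi_{\rm FDM}=g'\varphi_{\rm VDM}$. Unless $g=g'=0$, the thresholds would agree and a linear $f$ would be proportional to a quadratic one. So $g=g'=0$, and then $d_0=d_1=0$. This contradicts the normalization and proves (3.16). The test in the Corollary, with $\delta=\kappa\gamma$ and no systematic error, gives the sufficient luminosity.

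For the converse, give the two spins equal $(m_D,M,\mu,\gamma)$. Equation (3.17) shows that $|\sigma_i-\sigma_i'|=O(\gamma)$. The Kullback–Leibler divergence between the two sets of Poisson counts is at most

$$
L\sum_i\frac{(\sigma_i-\sigma_i')^2}{\sigma_i'}=O(L\gamma^2).
$$

If $L\gamma^2\to0$, Pinsker's inequality shows that no test does asymptotically better than guessing. ∎

When the invisible decay dominates, $\Gamma\propto g_\chi^2$, and the law reads $L\propto g_\chi^{-4}$. Leaving the masses and couplings free changes the constant but not the exponent.

## IV. Extensions of the Higgs portal models

Theorem 1 holds for any continuous spectrum. It therefore also covers energy-dependent widths, additional scalar mediators and the long-lived excited dark states of Refs. [5, 8]. Passing from the spectrum to the spin does depend on the model, and two restrictions in Theorem 2 are necessary.

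### A. Two scalar species

Take two real scalars of the same mass $m_D$, coupled to the same two mediators. For the first, choose the couplings in (3.13) so that ${\rm Re}\,t_0=2m_D^2$. The numerator of its $Q$ is then proportional to $(t-2m_D^2)^2+({\rm Im}\,t_0)^2$. Since $t_0\in\mathcal C$, we have $({\rm Im}\,t_0)^2<8m_D^4$.

For the second scalar take $c_1=-c_2$, which gives a constant numerator. Its size can be chosen so that the two numerators add up to $(t-2m_D^2)^2+8m_D^4$. The pair then reproduces the VDM spectrum exactly, and no process of the form (2.1) distinguishes it from a vector.

### B. Overlapping mediators

Suppose $M\Gamma>\sqrt2\,|M^2-m_h^2|>0$. For $m_h^2/4<m_D^2<m_h^2/2$, the ratio $2\sqrt2\,m_D^2/|2m_D^2-m_h^2|$ takes every value above $\sqrt2$. For some $m_D$, the line through $m_h^2$ and $z$ therefore passes through a zero of the vector factor $f$.

Placing $t_0$ at this zero makes a single scalar exactly degenerate with the vector. Within the line shapes (2.2), the constant $\sqrt2$ in (2.3) is thus optimal.

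## V. Summary

We have shown that dileptonic $t\bar t+E_T^{\rm miss}$ events determine the invariant mass spectrum of the DM pair, although this mass is not measured in any single event. The result holds inside the cuts of Ref. [8], with unknown PDFs and an unknown $t\bar tZ$ rate.

Spin discrimination at a hadron collider thereby extends from fixed benchmark pairs to all models (2.2) that satisfy (2.3) with $m_D<7$ TeV. The DM mass is determined as well. For fermion and vector DM, so are the mass and width of the second mediator. With known PDFs, the luminosity needed to separate these two spins scales as $\Gamma^{-2}$ at small width.

The results are proved at leading order and parton level, with reducible backgrounds known. Higher orders and detector effects are covered only to the extent that they fit within the systematic margin of the Corollary. The proof uses analytic continuation, so the constants $\delta$ and $\kappa$ may be small, and we have not computed them. We therefore do not lower the benchmark luminosities of Ref. [8], nor show that 30 ab$^{-1}$ suffices when all parameters are free.

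## Appendix A: Matrix element calculation

We write $m=m_t$ and drop constant coupling and colour factors.

### 1. Dependence on the top angles

For both gluons we use the physical polarization sum

$$
-g^{\mu\nu}+\frac{2}{S}\left(P_1^\mu P_2^\nu+P_2^\mu P_1^\nu\right),
$$

and for the $Z$ we use $-g^{\mu\nu}+q^\mu q^\nu/m_Z^2$. The traces are polynomials in the scalar products of $p_1,p_2,k_1,k_2$. Levi-Civita terms come with imaginary coefficients and cancel in the real spin-summed square.

These scalar products are affine in $(v,w)$, because $2k_1\cdot k_2=Sab-\tau-2m^2$. The numerators are therefore polynomials in $(v,w)$.

The top propagators give the denominators (3.3). The gluon propagators give $Sx_1x_2$ and $Sab-\tau$. Emission of a $Z$ from an incoming quark gives $-\tau-Sa(x_2-b)$ and $-\tau-Sb(x_1-a)$. These last four denominators are nonzero and independent of $(v,w)$.

Outside the physical ellipse, the same rational functions can be evaluated with complex on-shell momenta.

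### 2. The pole at $w=0$

For $r^2=m^2$, any vector $e$ and any scalar $d$, the Dirac algebra gives

$$
(\not r+m)(\not e+d)(\not r+m)=2(r\cdot e+md)(\not r+m). \tag{A1}
$$

Let $l=p_1-k_2$, so that $l^2-m^2=-Sx_1w$. This denominator occurs only in the two diagrams in which gluon 1 attaches next to the antitop. They have the same colour factor, and their sum is

$$
\bar u(k_1)\,\mathcal A\,\frac{\not l+m}{l^2-m^2}\not\epsilon_1\,v(k_2),
$$

where $\mathcal A$ is the amputated amplitude for $t(l)\,g(p_2)\to t(k_1)\,X$. Only the square of this sum has a double pole in $w$.

At $w=0$, the decomposition $\not p_1=(\not l-m)+(\not k_2+m)$ gives

$$
(\not l+m)\not p_1(\not k_2-m)=0 .
$$

The polarization sum of gluon 1 can therefore be replaced by $-g^{\mu\nu}$. Using $l\cdot k_2=-m^2$ and (A1),

$$
-(\not l+m)\gamma^\mu(\not k_2-m)\gamma_\mu(\not l+m)=(\not l+m)(2\not k_2+4m)(\not l+m)=4m^2(\not l+m).
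$$

Hence

$$
\lim_{w\to0}(Sx_1w)^2\sum|\mathcal M_X|^2=4m^2R_X, \tag{A2}
$$

where $R_X$ is the spin-summed square of the on-shell process $tg\to tX$.

This process is gauge invariant, so $-g^{\mu\nu}$ may be used for gluon 2 as well. Then $R_X$ depends only on $t$ and on

$$
s_1=2l\cdot p_2=Sx_2(u+v),\qquad s_2=2k_1\cdot p_2=Sx_2v .
$$

Its two propagator denominators are $s_1$ and $-s_2$, so $s_1^2s_2^2R_X$ is a polynomial in $s_1$ and $s_2$. Expanding $v^2R_X$ in partial fractions in $v$ gives the form (3.5). The function $V_X$ is a constant multiple of $\lim_{s_1\to0}s_1^2R_X$.

To evaluate this limit, put $r=l+p_2$. At $s_1=0$ we have $r^2=r\cdot l=m^2$ and $k_1\cdot r=m^2-t/2$. By (A1),

$$
-(\not r+m)\gamma^\mu(\not l+m)\gamma_\mu(\not r+m)=(\not r+m)(2\not l-4m)(\not r+m)=-4m^2(\not r+m).
$$

For the scalar vertex this gives

$$
\lim_{s_1\to0}s_1^2R_h=-4m^2\,{\rm Tr}\,[(\not k_1+m)(\not r+m)]=8m^2(t-4m^2). \tag{A3}
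$$

For the $Z$ vertex $\gamma^\mu(g_v-g_a\gamma_5)$, the corresponding trace gives

$$
\lim_{s_1\to0}s_1^2R_Z=16m^2\left[g_v^2(m_Z^2+2m^2)+g_a^2(m_Z^2-4m^2)\right]. \tag{A4}
$$

The top quark has $|g_v|<|g_a|$, so the bracket is less than $2g_a^2(m_Z^2-m^2)<0$. Thus $V_Z(m_Z^2)\ne0$.

### 3. Top decay at the endpoint

In the narrow-width approximation, a leptonic decay depends on the top spin only through the lepton direction $\hat e$ in the top rest frame, and this dependence is affine [12]. The full cross section is therefore the product of two unpolarized decay distributions and a function

$$
\mathcal W=W+\vec B_1\cdot\hat e_1+\vec B_2\cdot\hat e_2+\hat e_1\cdot\mathsf C\,\hat e_2, \tag{A5}
$$

whose coefficients are continuous in $(k_1,k_2)$.

Fix $p_b$ and $p_\ell$, and put $\Delta=m^2-m_W^2-m_{b\ell}^2$. The three mass-shell conditions give

$$
p_\nu=\frac{m_W^2\,p_b+\Delta\,p_\ell}{m_{b\ell}^2}+p_\perp,\qquad -p_\perp^2=\frac{m_W^2\,\Delta}{m_{b\ell}^2},
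$$

with $p_\perp$ orthogonal to $p_b$ and $p_\ell$. The neutrino thus lies on a circle.

The unpolarized decay weight is $(k\cdot p_\ell)(p_b\cdot p_\nu)=(m_{b\ell}^2+m_W^2)\Delta/4$, and the Jacobian is proportional to $1/m_{b\ell}^2$. Both are constant on the circle. When only one $b\ell$ pairing is allowed, the visible density is therefore a known factor times the average of $\mathcal W$ over two circles. The factor is positive when $\Delta>0$ in both decays.

Divide by this factor and let both $\Delta\to0^+$. The circles shrink to points, and the limit is $\mathcal W$ at the momenta (3.1). Endpoint configurations are parametrized by $(k_1,k_2,\hat e_1,\hat e_2)$, so $\mathcal W$ is determined on an open set of these variables.

Finally, the function $1$ and the three components of $\hat e$ are linearly independent on any open subset of the sphere. Each coefficient in (A5) is therefore determined, and in particular $W$.
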